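\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ba}{\bar a}

\title{A $3/2$-Approximation of Maximin Shares\\ for Scheduling on Related Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the fair allocation of $m$ indivisible jobs to $n$ agents, each of whom owns machines of different speeds and has her own size for every job. The cost of a bundle to an agent is its minimum makespan on her machines. Li, Wang and Zhou [NeurIPS 2023] showed that a $2$-approximate maximin share (MMS) allocation always exists in this model, and asked for better algorithms or lower bounds. We give both. We prove that a $3/2$-approximate MMS allocation exists for any number of agents, any numbers of machines and any speeds, and that a $(3/2+\epsilon)$-approximate one can be computed in polynomial time. This separates related machines from unrelated machines, where the ratio $2$ is asymptotically tight. We also give an instance with two agents and seven jobs in which no allocation is better than $9/8$-approximate, improving the lower bound of $44/43$ inherited from additive costs.
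\end{abstract}

\section{Introduction}

How to divide unwanted tasks among several parties is a basic question in fair division. When the tasks, or \emph{chores}, are indivisible, a standard benchmark is the \emph{maximin share} (MMS) \cite{Budish}: the cost an agent can guarantee by splitting the chores into $n$ bundles and receiving the worst one. An allocation that meets this benchmark for everyone need not exist \cite{ARSW}, so the goal is to meet it approximately. For additive costs the ratio $13/11$ is achievable \cite{HS23}. For submodular costs no constant ratio is \cite{LWZ}.

It is therefore natural to study non-additive costs that come from concrete optimization problems. In the \emph{job scheduling} model of Li, Wang and Zhou \cite{LWZ}, an agent is a team, or a computing cluster, whose members work in parallel at different speeds. Her cost for a set of jobs is the time needed to finish all of them. Additive costs are the special case of one machine per agent. Li, Wang and Zhou proved that a $2$-MMS allocation always exists. They observed that the only known lower bound was the additive one, $44/43$ \cite{FST}, and asked for improvements in either direction.

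Li, Wang and Xing \cite{LWX} then treated the two neighboring models. If the machines of each agent are \emph{identical}, the ratio $4/3$ is achievable. If they are \emph{unrelated}, the ratio $2$ is achievable and asymptotically tight. For the original model of \emph{related} machines, to our knowledge, neither bound has been improved in the literature.

The difficulty is that an agent with related machines cares about many scales at once. Her slow machines are useless for long jobs, yet together they may provide most of her capacity. Hence a bundle taken by somebody else does not relieve her merely by having large total size. It must contain enough work above every size threshold. On the other hand, an agent who takes a very long job cannot afford a full share of the shorter ones.

\subsection{Main Results}

Our first result, proved in Theorem~\ref{thm:main}, shows that related machines are strictly easier than unrelated ones.

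\medskip
\noindent{\bf Result 1} (Existence and Computation){\bf .}
{\em Every job scheduling instance with related machines has a $3/2$-MMS allocation. For every constant $\epsilon>0$, a $(3/2+\epsilon)$-MMS allocation can be computed in polynomial time.}
\medskip

We first reduce to instances in which all agents rank the jobs in the same way, so that a bundle can be described by positions in the common order. A job is \emph{large} for an agent if it takes more than half of her MMS on her fastest machine. The agent is \emph{heavy} if she has more than $n$ large jobs, and \emph{light} otherwise.

A heavy agent must own a second fast machine. We show that this gives her enough room to share two round-robin bundles with an arbitrary partner, provided that the two may exchange turns at suitable points. This handles the instances in which most agents are heavy.

For light agents we use a moving-knife procedure. Each bundle takes the longest remaining job, skips a block of jobs, and then continues in round-robin fashion. The block grows until some agent accepts. An agent who rejects a bundle must find its first job long enough to make up for the skipped block, and this protects her at all scales simultaneously.

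Our second result, proved in Theorem~\ref{thm:lower}, is a stronger lower bound. It uses only two agents, for whom exact MMS allocations always exist under additive costs.

\medskip
\noindent{\bf Result 2} (Lower Bound){\bf .}
{\em There is an instance with two agents, two machines per agent and seven jobs that has no $\alpha$-MMS allocation for any $\alpha<9/8$.}

\subsection{Other Related Works}

For additive chores, the ratio $2$ of Aziz et al.\ \cite{ARSW} was improved to $4/3$ \cite{BK}, to $11/9$ \cite{HL} and to $13/11$ \cite{HS23}. The lower bound $44/43$ is due to Feige, Sapir and Tauber \cite{FST}. Feige and Grinberg \cite{FG} give a lower bound of $1+\Omega(1/\log n)$ for infinitely many $n$. Costs defined by bin packing, and values defined by bin covering, are studied in \cite{LWZ,LSWZ}. There all bins of an agent have the same capacity.

Several of our tools have precedents. The reduction to a common order is due to Bouveret and Lema\^itre \cite{BL}. We use its job-by-job form for chores \cite{HL,LLW}, which was applied to scheduling costs in \cite{LWZ}. Our scheduling rule for a single agent is in the spirit of the dual approximation method of Hochbaum and Shmoys \cite{HS88}, and weighting arguments are classical in bin packing. Bundles that combine an early pick in one round with a late pick in another appear, for example, in \cite{GT,LSWZ}.

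\section{Model and Solution Concepts}\label{sec:model}

There is a set $N=[n]$ of agents and a set $M=[m]$ of jobs. Agent $i$ owns $k_i$ machines with speeds $\rho_{i1}\ge\dots\ge\rho_{ik_i}>0$, and job $j$ has size $s_{ij}\ge0$ for her. Her cost for $S\subseteq M$ is the minimum makespan
\[
c_i(S)=\min_{(S_1,\dots,S_{k_i})}\ \max_{\ell\in[k_i]}\ \frac{1}{\rho_{i\ell}}\sum_{j\in S_\ell}s_{ij},
\]
where the minimum is over partitions of $S$. An allocation is a partition $\bX=(X_1,\dots,X_n)$ of $M$. Parts may be empty.

\begin{definition}[MMS]
The maximin share of agent $i$ is $\MMS_i=\min_{\bX}\max_{j\in N}c_i(X_j)$. An allocation $\bX$ is $\alpha$-MMS if $c_i(X_i)\le\alpha\cdot\MMS_i$ for all $i\in N$.
\end{definition}

Thus $\MMS_i$ is the optimal makespan of $M$ on $n$ copies of each machine of agent $i$. We assume $\MMS_i>0$, since otherwise agent $i$ can take all jobs at no cost.

An instance has \emph{identical ordering} (IDO) if $s_{i1}\ge\dots\ge s_{im}$ for every $i$. The following known reduction lets us consider only such instances. Its proof is in the Appendix.

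\begin{lemma}[\cite{BL,HL,LLW,LWZ}]\label{lem:ido}
Sorting the sizes of each agent gives an IDO instance with the same maximin shares. Any allocation of the sorted instance can be converted in polynomial time into an allocation of the original instance in which no agent has a higher cost.
\end{lemma}

Our algorithms are given numbers $\tau_i\ge\MMS_i$ and find an allocation with $c_i(X_i)\le\frac32\tau_i$ for all $i$.

\paragraph{Normalization.}
Most arguments concern one agent at a time, and we then drop the index $i$. The \emph{capacity} of machine $\ell$ is $b_\ell=\tau\rho_\ell$. We scale sizes and capacities so that $1=b_1\ge b_2\ge\cdots$. Since $\tau\ge\MMS$, all jobs can be packed into $n$ copies of each machine without exceeding any capacity. We fix one such packing and call it the \emph{reference packing}. In particular, $1\ge s_1\ge s_2\ge\cdots$. To avoid boundary cases, we append infinitely many dummy jobs of size $0$ to $M$. They need not be represented in the algorithms.

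\begin{definition}[Heavy and Light Agents]
A job is large for an agent if its normalized size exceeds $1/2$. The agent is heavy if she has more than $n$ large jobs, and light otherwise.
\end{definition}

For a function $\phi$ with $\phi(0)=0$, write $\phi(S)=\sum_{j\in S}\phi(s_j)$. For $x>0$, let $\nu_S(x)$ be the number of jobs in $S$ of size at least $x$, let $f_x(s)=\lfloor s/x\rfloor$, and let $K_x=\sum_\ell\lfloor b_\ell/x\rfloor$. The reference packing gives
\begin{equation}\label{eq:floor}
\nu_M(x)+\nu_M(2x)\le f_x(M)\le nK_x .
\end{equation}
The $n$ copies of machine $1$ hold at most $n$ large jobs. Hence a heavy agent has a second machine, and
\begin{equation}\label{eq:second}
b_2\ge s_{n+1}>1/2 .
\end{equation}

A \emph{weight} is a nondecreasing function $w$ on $[0,1]$ with $0\le w(s)\le s$. Summation by parts gives
\begin{equation}\label{eq:parts}
w(S)=\sum_{p\ge1}\Delta_p\,|S\cap[p]|,\qquad\text{where }\Delta_p=w(s_p)-w(s_{p+1})\ge0 .
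\end{equation}

\section{Warm-up: Scheduling a Single Bundle}\label{sec:greedy}

An agent decides whether to take a bundle by running Algorithm~\ref{alg:greedy}. The \emph{load} $\lambda_\ell$ is the total size of the jobs currently on machine $\ell$.

\begin{algorithm}[ht]
\caption{\textsf{Acceptance Test}}\label{alg:greedy}
\textbf{Input}: A bundle $S$. All machines are initially empty.

\For{each job $j\in S$, in increasing order of index}{
\uIf{some empty machine has capacity at least $s_j$}{
Put $j$ on such a machine of smallest capacity.
}
\uElseIf{some nonempty machine $\ell$ has $\lambda_\ell+s_j\le\frac32b_\ell$ and $s_j\le\max\{\frac14,\frac12b_\ell\}$}{
Put $j$ on the first such machine.
}
\Else{
Stop, and \emph{reject $S$ at size $s_j$}.
}
}
\textbf{Output}: \emph{Accept} $S$.
\end{algorithm}

An accepted bundle costs at most $\frac32\tau$. The first job of a bundle and all jobs of size $0$ are always placed. A large job is only ever placed on an empty machine.

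Suppose that $S$ is rejected at size $x$. Loads will always refer to the moment of rejection. At that moment all placed jobs have size at least $x$, and every machine with $b_\ell\ge x$ is nonempty. Moreover,
\begin{equation}\label{eq:full}
b_\ell\ge2x\quad\Longrightarrow\quad\lambda_\ell>\tfrac32b_\ell-x\ge b_\ell ,
\end{equation}
so such a machine holds at least two jobs. If $x\le1/2$, we define the \emph{surplus}
\[
\sigma=\sum_{\ell\ge2:\ b_\ell\ge2x}(\lambda_\ell-b_\ell).
\]
By \eqref{eq:full}, the term of machine $\ell$ exceeds $b_\ell/2-x\ge0$.

We draw two conclusions from a rejection. The first is that the bundle is well above average under some weight.

\begin{lemma}\label{lem:weight}
If $S$ is rejected at size $x\le1/2$, then there is a weight $w$ with $w(x)=x$ and $w(s)=s$ for all $s\ge2x$, such that
\[
w(S)-\frac{w(M)}n>\frac12+\sigma .
\]
If $x\le1/4$, then in addition $w(s)\ge\min\{s,\frac32s-x\}$ for all $s\ge x$.
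\end{lemma}

\begin{proof}
Call machine $\ell$ \emph{single} if $x\le b_\ell<2x$ and it holds exactly one job, and let $e_\ell$ be the size of that job. Put $w(s)=0$ for $s<x$, and
\[
w(s)=\min\big(\{s\}\cup\{e_\ell:\ell\text{ is single and }b_\ell\ge s\}\big)\qquad\text{for }s\ge x .
\]
This is a weight with $w(x)=x$ and $w(s)=s$ for $s\ge2x$. If $x\le1/4$, the rejection implies $e_\ell>\frac32b_\ell-x$ for every single machine. This gives the last assertion.

Let $\kappa_\ell=w(b_\ell)$. In the reference packing, a copy of machine $\ell$ carries weight at most $\kappa_\ell$. Indeed, if $b_\ell<2x$ it holds at most one job of size at least $x$, and otherwise $\kappa_\ell=b_\ell$. Hence $w(M)/n\le\sum_\ell\kappa_\ell$.

We now show that, at the moment of rejection, each machine $\ell$ carries weight at least $\kappa_\ell$. This is trivial if $b_\ell<x$. Three cases remain.
\begin{itemize}
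\item Machine $\ell$ is single. If $w(e_\ell)=e_\ell$, we are done because $\kappa_\ell\le e_\ell$. Otherwise $w(e_\ell)=e_h<e_\ell\le b_h$ for some single machine $h$. Then $h$ was empty when the job of size $e_\ell$ was placed, so $b_\ell\le b_h$. Thus $\kappa_\ell\le e_h=w(e_\ell)$.
\item We have $x\le b_\ell<2x$, and $\ell$ holds at least two jobs. Its weight is then at least $2x>\kappa_\ell$.
\item We have $b_\ell\ge2x$. Suppose that a job on $\ell$ has size $s$ with $w(s)<s$. Then $e_h<s\le b_h$ for some single machine $h$. This machine was empty when the job was placed, so the job would have gone to a machine of capacity at most $b_h<2x$, a contradiction. Hence the weight on $\ell$ equals $\lambda_\ell$, which exceeds $b_\ell=\kappa_\ell$.
\end{itemize}
The rejected job has weight $x$, and $\lambda_1+x>\kappa_1+\frac12$ by \eqref{eq:full}. Summing over the machines gives $w(S)>\sum_\ell\kappa_\ell+\frac12+\sigma$.
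\end{proof}

The second conclusion counts jobs. When a bundle is rejected at size $x$, call machine $\ell$ \emph{deficient} if it holds fewer than $\lfloor b_\ell/x\rfloor$ jobs.

\begin{lemma}\label{lem:count}
Suppose that $S$ is rejected at size $x>1/4$, and let $q$ be the number of deficient machines. Every deficient machine $\ell$ has $b_\ell\ge3x$, and its first job has size greater than $b_\ell-x\ge2x$. Moreover,
\[
\nu_S(x)\ge K_x+1-q\qquad\text{and}\qquad\nu_S(2x)\ge q .
\]
\end{lemma}

\begin{proof}
We have $\lfloor b_\ell/x\rfloor\le3$ for all $\ell$. Machines with $b_\ell\ge x$ hold at least one job, and those with $b_\ell\ge2x$ hold at least two. So a deficient machine has $b_\ell\ge3x$ and holds exactly two jobs. The second has size above $1/4$, and hence at most $b_\ell/2$ by the placement rule. By \eqref{eq:full}, the first has size greater than $b_\ell-x$. This gives $\nu_S(2x)\ge q$. Finally, at least $K_x-q$ jobs have been placed, and the rejected job is one more.
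\end{proof}

\section{Heavy Agents: Sharing Two Round-Robin Bundles}\label{sec:heavy}

In this section we handle instances in which more than half of the agents are heavy. \emph{Round} $j$ consists of the jobs $(j-1)n+1,\dots,jn$, and job $(j-1)n+o$ has \emph{offset} $o\in[n]$. Fix an offset $a\le(n+1)/2$, and let $\ba=n+1-a\ge a$. For $k\in\{2,3,\dots\}\cup\{\infty\}$, we define two bundles that take one job from each round, with the following offsets.
\begin{center}
\begin{tabular}{c|ccc}
Bundle & Round $1$ & Rounds $2,\dots,k$ & Rounds after $k$\\ \hline
$P_k$ & $a$ & $\ba$ & $a$\\
$Q_k$ & $\ba$ & $a$ & $\ba$
\end{tabular}
\end{center}
If $a<\ba$, then $P_k$ and $Q_k$ partition the jobs with offsets $a$ and $\ba$.

\subsection{Properties of the Bundles}

Let $S$ be one of these bundles. An index $p$ is \emph{exposed} if the table entry of $S$ for the round of $p$ is $a$, and $p$ has offset at least $a$. Let $E(p)=|S\cap[p]|-p/n$. If $S$ takes offset $o$ in the round of $p$, then $E(p)\le1-o/n$, and $E(p)\le0$ when $p$ has offset less than $o$. Therefore
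\begin{equation}\label{eq:exposed}
E(p)\le1-\frac an\ \text{ for all }p\ge0,\qquad E(p)\le\frac{a-1}n\ \text{ if $p$ is not exposed.}
\end{equation}

\begin{lemma}\label{lem:mass}
Suppose that $S\in\{P_k,Q_k\}$ is rejected at size $x\le1/2$. Let $w$ be the weight from Lemma~\ref{lem:weight}, and let $\mu$ be the sum of $\Delta_p$ over the exposed indices. Then $\mu>\frac12+\sigma$.
\end{lemma}

\begin{proof}
Let $\theta=(a-1)/n\in[0,\frac12)$. By \eqref{eq:parts}, \eqref{eq:exposed} and $\sum_p\Delta_p\le1$,
\[
\frac12+\sigma<w(S)-\frac{w(M)}n=\sum_p\Delta_pE(p)\le(1-\theta)\mu+\theta(1-\mu)=(1-2\theta)\mu+2\theta\cdot\frac12 .
\]
The right side is at most $\max\{\mu,\frac12\}$, and $\sigma\ge0$.
\end{proof}

Next we rule out rejections at sizes above $1/4$.

\begin{lemma}\label{lem:coarse}
No agent rejects $Q_k$ at a size $x>1/4$. The same holds for $P_k$, provided that $k=\infty$ or the agent has $s_{kn+a}\le1/4$.
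\end{lemma}

\begin{proof}
Suppose that $S$ is rejected at size $x>1/4$. Write $K=K_x$, and let $q$ be the number of deficient machines.

First let $S=P_k$. Lemma~\ref{lem:count} gives $\nu_S(x)+\nu_S(2x)\ge K+1$. Together with \eqref{eq:floor}, this yields
\[
E(\nu_M(x))+E(\nu_M(2x))\ge1 .
\]
The rejected job is not the first job of $S$, so $\nu_M(x)>n$. If $k$ is finite, then also $\nu_M(x)<kn+a$. Hence the index $\nu_M(x)$ is not exposed. By \eqref{eq:exposed}, the sum above is at most $1-1/n$, a contradiction.

Now let $S=Q_k$. Its $j$-th job has index at least $(j-1)n+a$. So Lemma~\ref{lem:count} and \eqref{eq:floor} give
\begin{equation}\label{eq:q}
\nu_M(x)\ge(K-q)n+a\qquad\text{and}\qquad\nu_M(2x)\le qn-a .
\end{equation}
Thus $q\ge1$, and so $x\le1/3$. The first job of $S$ is $\ba$, and its size $s=s_{\ba}$ is at least $2x$. Hence $\nu_M(2x)\ge\ba>n-a$, which forces $q\ge2$. Since $\nu_M(2x)<qn$, we have $\nu_S(2x)\le q$. It follows that the jobs of $S$ of size at least $2x$ are exactly the first jobs of the $q$ deficient machines, and that $\nu_M(2x)\ge(q-1)n+a$.

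\emph{Case 1: $s\le1-x$.} By Lemma~\ref{lem:count}, machine $1$ is not deficient. So at least two other machines have capacity at least $3x$, and each contributes more than $x/2$ to $\sigma$. Lemma~\ref{lem:mass} gives $\mu>\frac12+x$. But all exposed indices lie after round $1$, so $\mu\le s\le1-x<\frac12+x$, a contradiction.

\emph{Case 2: $s>1-x$.} Job $\ba$ was placed on a smallest machine of capacity at least $s$, and that machine is deficient. Hence every machine of capacity at least $s$ has capacity at least $3x$. In the reference packing, a job of size at least $s$ therefore lies on a copy with $\lfloor b_\ell/x\rfloor=3$. It shares this copy with no other job of size at least $x$, since $s+x>1$. Counting copy by copy, we obtain
\[
\nu_M(x)+\nu_M(2x)+\nu_M(s)\le nK .
\]
However, the left side is at least $(K-q)n+a+(q-1)n+a+\ba>nK$, a contradiction.
\end{proof}

\subsection{Existence of an Acceptable Split}

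\begin{lemma}\label{lem:infinite}
A heavy agent accepts $P_\infty$. If an agent rejects $Q_\infty$, then she is heavy, and $e=s_{n+a}$ satisfies
\[
e>\frac12\qquad\text{and}\qquad e+\frac{b_2}2>1 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coarse}, either bundle can only be rejected at a size $x\le1/4$.

Suppose that a heavy agent rejects $P_\infty$. All exposed indices lie in round $1$, and $w(s_{n+1})=s_{n+1}>\frac12$. So $\mu\le1-s_{n+1}<\frac12$, contradicting Lemma~\ref{lem:mass}.

Suppose that an agent rejects $Q_\infty$. All exposed indices are at least $n+a$, so $e\ge\mu>\frac12+\sigma$. In particular, she is heavy. By \eqref{eq:second}, machine $2$ contributes to $\sigma$, and so
\[
e>\frac12+\frac{b_2}2-x .
\]
The first two jobs of $Q_\infty$ have size at least $e$. They are large, so one of them is on a machine $\ell\ge2$. This machine has $b_\ell\ge2x$, and hence holds a second job. Thus $\sigma\ge e+x-b_\ell\ge e+x-b_2$, and $e>\frac12+\sigma$ gives
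\[
b_2>\frac12+x .
\]
Adding the two displayed inequalities proves the lemma.
\end{proof}

An agent who rejects $Q_\infty$ thus has a large job in round $2$ and a fast second machine. This lets her take either bundle for a suitable finite $k$.

\begin{lemma}\label{lem:finite}
Suppose that an agent rejects $Q_\infty$, and let $r$ be the number of jobs with offset $a$ and size above $1/4$. Then $r\ge2$, she accepts $P_r$, and she accepts $Q_k$ for all $2\le k\le r$.
\end{lemma}

\begin{proof}
Let $e=s_{n+a}$. By Lemma~\ref{lem:infinite} the agent is heavy and $e>1/2$, so $r\ge2$. By Lemma~\ref{lem:coarse}, each of the bundles in question can only be rejected at a size $x\le1/4$. Lemma~\ref{lem:mass} and \eqref{eq:second} would then give
\begin{equation}\label{eq:mu}
\mu>\frac12+\frac{b_2}2-x .
\end{equation}

For $P_r$, every exposed index is at most $n$ or at least $rn+a$. By Lemma~\ref{lem:infinite},
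\[
\mu\le1-w(s_{n+1})+w(s_{rn+a})\le1-e+\frac14<\frac14+\frac{b_2}2 ,
\]
which contradicts \eqref{eq:mu}.

For $Q_k$, the first $k$ jobs have size above $1/4$. So the rejected job lies after round $k$, and $w(s_{kn+1})\ge w(x)=x$. The exposed indices lie between $n+a$ and $kn$. Hence
\[
\mu\le w(e)-w(s_{kn+1})\le b_2-x\le\frac12+\frac{b_2}2-x ,
\]
which again contradicts \eqref{eq:mu}.
\end{proof}

\begin{theorem}\label{thm:heavy}
If more than $n/2$ agents are heavy, then an allocation in which every agent accepts her bundle can be computed in polynomial time.
\end{theorem}

\begin{proof}
If $n$ is odd, give the jobs with offset $(n+1)/2$ to a heavy agent. This is the bundle $P_\infty$ for $a=\ba$, so she accepts it. Divide the other agents into pairs, each containing a heavy agent. Assign the offsets $a$ and $\ba$ to the $a$-th pair, for $a=1,\dots,\lfloor n/2\rfloor$.

If a pair contains a light agent, she receives $Q_\infty$ and her partner receives $P_\infty$. Both accept by Lemma~\ref{lem:infinite}. If both agents are heavy and one of them accepts $Q_\infty$, we do the same. Otherwise both reject $Q_\infty$. Let $r\le r'$ be their values from Lemma~\ref{lem:finite}. The first agent accepts $P_r$, and the second accepts $Q_r$.
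\end{proof}

\section{Light Agents: Skipping Jobs}\label{sec:light}

A light agent may have only one machine. If she takes a job of size $1$, she may have to give up many short jobs, so one job per round is no longer the right pattern.

\subsection{The Take-and-Skip Algorithm}

A \emph{state} $(R,t)$ consists of the list $R$ of unallocated jobs, in the common order, and the number $t$ of unserved agents. For $d\ge2t$, let
\[
B_d=\text{the jobs at positions }1,\ d,\ d+t,\ d+2t,\ \dots\ \text{of }R .
\]

\begin{algorithm}[ht]
\caption{\textsf{The Take-and-Skip Algorithm}}\label{alg:skip}
\textbf{Input}: An IDO instance and numbers $\tau_i\ge\MMS_i$, with at most $n/2$ heavy agents.

Let $R\gets M$.

\For{$t=n,n-1,\dots,1$}{
\eIf{some heavy agent is unserved}{
Let $i$ be such an agent, and let $d\gets2t$.
}{
Let $d\ge2t$ be the smallest integer such that some unserved agent $i$ accepts $B_d$.
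}
Serve agent $i$: set $X_i\gets B_d$ and $R\gets R\setminus B_d$.
}
\textbf{Output}: $\bX=(X_1,\dots,X_n)$.
\end{algorithm}

The search for $d$ terminates, because for $d>m$ the bundle $B_d$ has at most one job of positive size. A step with $d=2t$ is called \emph{plain}. If $R$ is divided into rounds of $t$ jobs, a plain step removes the first job of the first round and the last job of every later round. So the $a$-th heavy agent receives the bundle $P_\infty$ for offset $a\le n/2$, which she accepts by Lemma~\ref{lem:infinite}. Light agents accept their bundles by construction. It remains to prove that all jobs are allocated.

\subsection{Analysis}

Fix a light agent and a state $(R,t)$ in which she is unserved. Let $y_1\ge y_2\ge\cdots$ be her sizes of the jobs in $R$. Every step removes the first job of the list, so $R$ has at most $t$ large jobs. That is, $y_{t+1}\le1/2$.

A weight $v$ is \emph{proper} if $v(s)=s$ for all $s\ge1/2$. The weight in Lemma~\ref{lem:weight} is proper when $x\le1/4$. A state $(R,t)$ is \emph{balanced} if $v(R)/t\le v(M)/n$ for every proper weight $v$. We maintain two invariants.
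\begin{itemize}
\item[(I1)] $f_x(R)\le tK_x$ for all $x\in(\frac14,\frac12]$.
\item[(I2)] The state is obtained from a balanced state by zero or more plain steps.
\end{itemize}
Both hold initially, the first by \eqref{eq:floor}.

\begin{lemma}\label{lem:small}
Assume (I1). If the agent rejects $B_d$ at size $x$, then $x\le y_d$ and $x\le1/4$.
\end{lemma}

\begin{proof}
The rejected job is not the first one, so $x\le y_d\le1/2$ and $\nu_R(x)\ge d$. Since $d\ge2t$,
\[
\nu_{B_d}(x)=2+\Big\lfloor\frac{\nu_R(x)-d}t\Big\rfloor\le\frac{\nu_R(x)}t .
\]
Suppose that $x>1/4$. Only the first job of $B_d$ can have size at least $2x$, so $q\le1$ in Lemma~\ref{lem:count}. If $q=0$, then $\nu_R(x)\ge t(K_x+1)$. If $q=1$, then $\nu_R(x)\ge tK_x$ and $\nu_R(2x)\ge1$. Both cases contradict (I1).
\end{proof}

Plain steps can destroy balance. The next lemma shows that this does no harm: whenever the agent rejects the plain bundle, the state is balanced for her after all.

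\begin{lemma}\label{lem:plain}
Assume (I1) and (I2). If the agent rejects $B_{2t}$, then $t\ge2$, $y_1>1/2$, and $(R,t)$ is balanced.
\end{lemma}

\begin{proof}
Let $(R,t)$ be obtained from the balanced state $(R^*,T)$ by $k=T-t$ plain steps. Divide $R^*$ into rounds of $T$ jobs, and let $U$ be the list of jobs after its first round. Then $R$ consists of the last $t$ jobs of the first round and the first $t$ jobs of each round of $U$. The bundle $B_{2t}$ consists of the first job of $R$ and the $t$-th job of each round of $U$. The first job of $U$ has size $z=y_{t+1}\le1/2$.

For a weight $v$, let $\bar v=\frac1t\sum_{p\le t}v(y_p)$. The $k$ jobs removed from the first round have size at least $y_1$. Hence
\[
\frac{v(R^*)}T\ge\frac kTv(y_1)+\frac tT\bar v+\frac{v(U)}T .
\]
Among the first $p$ jobs of $U$, at most $(p+k)/T$ belong to $B_{2t}$, and at most $t(p+k)/T$ belong to $R$. Summation by parts along $U$ gives
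\[
v(B_{2t})\le v(y_1)+\frac{v(U)}T+\frac kTv(z)\qquad\text{and}\qquad\frac{v(R)}t\le\bar v+\frac{v(U)}T+\frac kTv(z).
\]
Subtracting the lower bound on $v(R^*)/T$, we obtain
\begin{align}
v(B_{2t})-\frac{v(R^*)}T&\le\frac tT\big(v(y_1)-\bar v\big)+\frac kTv(z),\label{eq:bundle}\\
\frac{v(R)}t-\frac{v(R^*)}T&\le\frac kT\big(v(z)+\bar v-v(y_1)\big).\label{eq:state}
\end{align}

By Lemma~\ref{lem:small}, the rejection occurs at a size $x\le\min\{z,\frac14\}$. Let $w$ be the proper weight from Lemma~\ref{lem:weight}. Since $(R^*,T)$ is balanced, the left side of \eqref{eq:bundle} exceeds $\frac12$ for $v=w$. As $w(z)\le\frac12$, it follows that
\[
w(y_1)-\bar w>\tfrac12 .
\]
In particular, $t\ge2$ and $y_1>\frac12$.

For $p\le t$ we have $y_p\ge z\ge x$, so Lemma~\ref{lem:weight} gives
\[
y_p-w(y_p)\le\max\{0,\,x-y_p/2\}\le\tfrac14-\tfrac z2 .
\]
Let $\bar y=\frac1t\sum_{p\le t}y_p$. Then $y_1-\bar y>\frac12-(\frac14-\frac z2)\ge z$. Every proper weight $v$ has $v(y_1)=y_1$, $\bar v\le\bar y$ and $v(z)\le z$. So the right side of \eqref{eq:state} is at most $0$, and $(R,t)$ is balanced.
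\end{proof}

Next we show that, in a balanced state, a rejection means that the first job makes up for the skipped block.

\begin{lemma}\label{lem:skip}
Assume (I1), and let $(R,t)$ be balanced. If the agent rejects $B_d$, then $y_1+\dots+y_d\le t\,y_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}, the rejection occurs at a size $x\le\min\{y_d,\frac14\}$. Let $w$ be the proper weight from Lemma~\ref{lem:weight}, and let $u=w(y_d)$. Then $x\le u\le\frac12$.

\begin{claim}\label{cl:linear}
For all $s\in[y_d,1]$ we have $w(s)\ge(\frac12+u)s$.
\end{claim}

\begin{proof}
This is clear if $w(s)=s$. Otherwise Lemma~\ref{lem:weight} gives $s\le\frac23(w(s)+x)$. So it suffices to show $3w(s)\ge(1+2u)(w(s)+x)$, or equivalently
\[
2(1-u)\,w(s)\ge(1+2u)\,x .
\]
We have $w(s)\ge u$ and $x\le\min\{u,\frac14\}$. If $u\le\frac14$, the inequality follows from $2(1-u)\ge1+2u$. If $\frac14\le u\le\frac12$, it follows from $8u(1-u)-(1+2u)=(4u-1)(1-2u)\ge0$.
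\end{proof}

For $j\ge1$, the job at position $d+jt$ weighs at most the average over positions $d+(j-1)t+1,\dots,d+jt$. Hence $w(B_d)\le y_1+u+\frac1t\sum_{p>d}w(y_p)$. By Lemma~\ref{lem:weight}, balance and Claim~\ref{cl:linear},
\[
\frac12<w(B_d)-\frac{w(R)}t\le y_1+u-\Big(\frac12+u\Big)\frac{y_1+\dots+y_d}t .
\]
If $y_1+\dots+y_d>t\,y_1$, then the right side is less than $(\frac12-u)y_1+u\le\frac12$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:invariant}
Invariants (I1) and (I2) hold as long as the agent is unserved.
\end{lemma}

\begin{proof}
Suppose that they hold at $(R,t)$, and that another agent receives $B_d$. For every nondecreasing function $\phi$ with $\phi(0)=0$,
\begin{equation}\label{eq:removed}
\phi(B_d)\ge\phi(y_1)+\frac1t\sum_{p\ge d}\phi(y_p).
\end{equation}

We start with (I2), which is trivially preserved if $d=2t$. If $d>2t$, our agent has rejected both $B_{2t}$ and $B_{d-1}$. By Lemmas~\ref{lem:plain} and~\ref{lem:skip}, the state is balanced, $y_1>\frac12$, and
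\begin{equation}\label{eq:prefix}
\sum_{p<d}y_p\le t\,y_1 .
\end{equation}
Every proper weight $v$ therefore has $v(y_1)=y_1\ge\frac1t\sum_{p<d}v(y_p)$. Now \eqref{eq:removed} gives $v(B_d)\ge v(R)/t$, so the new state $(R\setminus B_d,t-1)$ is balanced.

For (I1), fix $x\in(\frac14,\frac12]$. We claim that
\[
\sum_{p<d}f_x(y_p)<t\big(f_x(y_1)+1\big).
\]
If $d>2t$, the left side is at most $t\,y_1/x$ by \eqref{eq:prefix}, and the claim follows. If $d=2t$, the left side is at most $tf_x(y_1)+(t-1)$, because $y_p\le\frac12<2x$ for $p>t$. Combining the claim with \eqref{eq:removed} gives $f_x(B_d)>f_x(R)/t-1$. Hence
\[
f_x(R\setminus B_d)<\Big(1-\frac1t\Big)f_x(R)+1\le(t-1)K_x+1 .
\]
Since $f_x(R\setminus B_d)$ and $K_x$ are integers, (I1) is preserved.
\end{proof}

\begin{theorem}\label{thm:light}
If at most $n/2$ agents are heavy, then Algorithm~\ref{alg:skip} returns, in polynomial time, an allocation in which every agent accepts her bundle.
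\end{theorem}

\begin{proof}
We have already seen that every agent accepts her bundle. The last agent is light. By Lemma~\ref{lem:invariant}, her invariants hold when $t=1$. By Lemma~\ref{lem:plain}, she accepts $B_2=R$, so all jobs are allocated. Each step tries at most $m+1$ values of $d$, and runs Algorithm~\ref{alg:greedy} at most $n$ times for each value.
\end{proof}

The two cases together give our main result.

\begin{theorem}\label{thm:main}
Every job scheduling instance with related machines has a $3/2$-MMS allocation. For every constant $\epsilon>0$, a $(3/2+\epsilon)$-MMS allocation can be computed in polynomial time.
\end{theorem}

\begin{proof}
Given numbers $\tau_i\ge\MMS_i$, Lemma~\ref{lem:ido} and Theorems~\ref{thm:heavy} and~\ref{thm:light} yield, in polynomial time, an allocation with $c_i(X_i)\le\frac32\tau_i$ for all $i$. Taking $\tau_i=\MMS_i$ proves existence.

Makespan minimization on related machines has a polynomial-time approximation scheme \cite{HS88}. Applied to $n$ copies of the machines of agent $i$, it gives a number $\tau_i$ with $\MMS_i\le\tau_i\le(1+\frac23\epsilon)\MMS_i$. This proves the second statement.
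\end{proof}

\section{Lower Bound}

\begin{theorem}\label{thm:lower}
There is an instance with two agents, two machines per agent and seven jobs in which every allocation gives some agent a cost of at least $9/8$ times her MMS.
\end{theorem}

\begin{proof}
Consider the following speeds and sizes.
\begin{center}
\begin{tabular}{c|c|ccccccc}
Agent & Speeds & $s_{i1}$ & $s_{i2}$ & $s_{i3}$ & $s_{i4}$ & $s_{i5}$ & $s_{i6}$ & $s_{i7}$\\ \hline
$1$ & $24,\ 7$ & $12$ & $12$ & $8$ & $8$ & $8$ & $7$ & $7$\\
$2$ & $14,\ 7$ & $8$ & $8$ & $7$ & $7$ & $6$ & $3$ & $3$
\end{tabular}
\end{center}
Write a schedule as (jobs on the fast machine $\mid$ jobs on the slow machine). Agent $1$ can partition the jobs into $(1,2\mid6)$ and $(3,4,5\mid7)$. Agent $2$ can use $(1,5\mid4)$ and $(2,6,7\mid3)$. Every machine then finishes at time exactly $1$, so $\MMS_1=\MMS_2=1$.

Suppose that both agents have cost less than $9/8$. Since the sizes are integers, the loads of agent $1$ are at most $26$ and $7$, and those of agent $2$ are at most $15$ and $7$.

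Agent $2$ cannot take both jobs $1$ and $2$, because neither fits on her slow machine and their total size is $16$. So agent $1$ takes one of them. None of the first five jobs fits on the slow machine of agent $1$, and $12+8+8>26$. Hence she takes at most two of the first five jobs, and agent $2$ takes at least three.

Any three of the first five jobs have total size at least $20$ for agent $2$. A fourth job would raise her total to at least $23>15+7$. So agent $1$ takes exactly two of the first five jobs, together with jobs $6$ and $7$. Her total is then at least $12+8+7+7=34>26+7$, a contradiction.
\end{proof}

\section{Conclusion}

We have shown that agents who own related machines can always be guaranteed $3/2$ times their maximin shares, and cannot always be guaranteed less than $9/8$ times. The previous bounds were $2$ and $44/43$.

The optimal ratio remains open. A natural next target is $4/3$, which is known when the machines of each agent are identical \cite{LWX}. It would also be interesting to extend the lower bound to arbitrarily many agents, and to remove the $\epsilon$ from the polynomial-time guarantee. That loss comes only from estimating the maximin shares.

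\appendix
\section{Missing Proofs}

\subsection{Proof of Lemma~\ref{lem:ido}}

\begin{proof}
Let $s'_{ij}$ be the $j$-th largest of $s_{i1},\dots,s_{im}$, and keep the machines unchanged. The new instance is IDO. The maximin share of an agent depends only on her speeds and her multiset of sizes, so it is unchanged.

Let $\bX'$ be an allocation of the new instance. For $j=m,m-1,\dots,1$, let the agent $i$ with $j\in X'_i$ take her smallest remaining job of the original instance. At that moment $j$ jobs remain, and at most $j-1$ jobs have size greater than $s'_{ij}$ for her. So the job she takes has size at most $s'_{ij}$.

In any schedule of $X'_i$, replace each job $j$ by the job taken at step $j$. No load increases, so neither does the cost of agent $i$.
\end{proof}

\end{document}
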